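\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Herm}{\mathbf{H}(N)}
\newcommand{\HP}{\mathsf{M}_{HP}^{s,N}}
\newcommand{\eqlaw}{\overset{\textnormal{law}}{=}}

\title{\large\bf A SHORT PROOF OF THE MATRIX BOUGEROL IDENTITY AND OF ITS HUA-PICKRELL LIMIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of two theorems of Assiotis: the Bougerol identity for Hermitian matrices, and the representation of the Hua-Pickrell measures by a matrix stochastic integral. Both follow, for the full range of parameters, from the fact that every probability solution of a certain forward equation is obtained by applying one random affine map to its initial law. The proof uses neither time reversal nor eigenvalue dynamics.
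\end{abstract}

\section{Introduction}

Let $\beta$ and $\gamma$ be independent standard real Brownian motions. Bougerol's identity \cite{Bougerol} states that, at each fixed time $t$,
\begin{align*}
\sinh(\beta_t)\eqlaw\int_0^t e^{\beta_u}d\gamma_u .
\end{align*}
Its companion at infinite time \cite{BCFY} states that, for $a>0$ and $c\in\mathbb{R}$, the variable $\int_0^\infty e^{\beta_u-au}(d\gamma_u+c\,du)$ has the Pearson type IV density proportional to $(1+x^2)^{-a-1/2}e^{2c\arctan x}$. Prompted by the matrix Dufresne identity of Rider and Valk\'o \cite{RiderValko}, Assiotis \cite{Assiotis} extended both statements to Hermitian matrices. The aim of this note is to prove his two theorems more simply.

We first describe the objects involved. Write $\Herm$ for the space of $N\times N$ Hermitian matrices, $x^\dagger$ for the conjugate transpose of $x$, and $\|x\|^2=\Tr(xx^\dagger)$. Fix $s\in\mathbb{C}$ and put
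\begin{align*}
\nu=\Re(s)+\frac N2,\qquad \mu=\sqrt2\,\Im(s).
\end{align*}
With principal branches for the powers, the function
\begin{align}\label{density}
\rho(x)=\det\left((I+ix)^{-s-N}\right)\det\left((I-ix)^{-\bar s-N}\right)
\end{align}
is smooth and positive on $\Herm$. For $\Re(s)>-\frac12$ it is integrable, and the \textit{Hua-Pickrell measure} $\HP$ is the probability measure proportional to $\rho(x)dx$. These measures go back to Hua \cite{Hua}; see \cite{BorodinOlshanski} for their history and their role in random matrix theory.

By a \textit{complex Brownian matrix} we mean a matrix process, possibly rectangular, in which the real and imaginary parts of all entries are independent standard Brownian motions. Let $W$ and $B$ be independent $N\times N$ complex Brownian matrices, and let $B^{(\mu)}_t=B_t+\mu tI$. The role of the exponential is played by the solution of
\begin{align}\label{M}
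dM_t=\frac1{\sqrt2}M_t\,dW_t-\nu M_t\,dt,\qquad M_0=I,
\end{align}
which is called $\boldsymbol{M}^{(-\nu)}$ in \cite{Assiotis}. The functional to be studied is
\begin{align}\label{A}
A_t=\int_0^t M_u\left(\frac{dB^{(\mu)}_u+d\big(B^{(\mu)}_u\big)^\dagger}{\sqrt2}\right)M_u^\dagger .
\end{align}
The role of $\sinh(\beta_t)$ is played by the diffusion on $\Herm$, driven by a complex Brownian matrix $\Gamma$,
\begin{align}\label{X}
dX_t=d\Gamma_t\sqrt{q(X_t)/2}+\sqrt{q(X_t)/2}\;d\Gamma_t^\dagger+b(X_t)\,dt,
\end{align}
where
\begin{align*}
q(x)=I+x^2,\qquad b(x)=-\big(N+2\Re(s)\big)x+\big(2\Im(s)+\Tr x\big)I .
\end{align*}
The coefficients are globally Lipschitz,\footnote{If $x,y\in\Herm$ have orthonormal eigenbases $(u_j),(v_k)$ with eigenvalues $(x_j),(y_k)$, then $\|g(x)-g(y)\|^2=\sum_{j,k}|g(x_j)-g(y_k)|^2|u_j^\dagger v_k|^2$. For $g(\lambda)=\sqrt{1+\lambda^2}$ this is at most $\|x-y\|^2$.} so (\ref{X}) has a unique strong solution. The two main results of \cite{Assiotis} are the following.

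\begin{thm}\label{HuaPickrell}
If $\Re(s)>-\frac12$, then $A_\infty=\lim_{t\to\infty}A_t$ exists almost surely and has law $\HP$.
\end{thm}

\begin{thm}\label{MatrixBougerol}
Let $s\in\mathbb{C}$ be arbitrary, and let $X$ solve (\ref{X}) with $X_0=0$. Then $X_t\eqlaw A_t$ for each fixed $t\ge0$.
\end{thm}

The proof in \cite{Assiotis}, which is the only one we know of, has four ingredients. Equation (\ref{X}) is solved explicitly, and the solution is reversed in time. The invariant measure is identified by passing to the eigenvalues of $X$; this relies on the results of \cite{HPdiffusions} on well-posedness and absence of collisions for a singular system of SDEs, and on a Karlin-McGregor formula for its semigroup. Lastly, the decay of $M$ comes from a comparison argument for a second singular system, that of its squared singular values.

We work instead with the random affine map of $\Herm$ given by
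\begin{align*}
\Phi_t(x)=A_t+M_t\,x\,M_t^\dagger .
\end{align*}
It\^o's formula, applied with $x$ held fixed, shows that $\Phi_t$ carries the initial law of any solution of the forward equation of (\ref{X}) to its law at time $t$. Starting from the point $0$, this is Theorem \ref{MatrixBougerol}. Differentiating $\rho$ once shows that $\HP$ is a constant solution. Theorem \ref{HuaPickrell} then follows on letting $t\to\infty$, because the length of each row of $M$ is a scalar geometric Brownian motion. Only textbook stochastic calculus \cite{RevuzYor} is needed.

Several of the ideas are borrowed. Merging two independent noises into one of variance $1+x^2$ is the device of Alili, Dufresne and Yor \cite{ADY}, carried over to matrices in \cite{Assiotis}. The interpolation that replaces time reversal is the standard duality argument for Markov processes \cite[Section 4.4]{EthierKurtz}. Identifying a perpetuity through an affine equation in law is classical \cite{Vervaat}; see \cite{ChhaibiDefosseux} for its use on symmetric cones. For the matrix Dufresne identity, there are Feynman-Kac proofs that also compute directly in matrix coordinates \cite{RiderValko,OConnell}. Finally, reading off the top Lyapunov exponent of an isotropic matrix product from a single vector is an idea found in \cite{CohenNewman,Newman}.

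\section{Preliminaries, auxiliary results and proofs of the theorems}

The entries of a complex Brownian matrix satisfy $dW_{jk}\,dW_{lm}=0$ and $dW_{jk}\,d\overline{W}_{lm}=2\delta_{jl}\delta_{km}dt$. In particular,
\begin{align}\label{rules}
dW\,dW=0,\qquad dW\,x\,dW^\dagger=2\Tr(x)I\,dt .
\end{align}
If $K$ solves $dK=-\frac1{\sqrt2}dW\,K+\nu K\,dt$ with $K_0=I$, the first rule gives $d(MK)=0$. Hence $M_t$ is invertible, and both $M$ and $M^{-1}$ solve linear SDEs with constant coefficients. By the Burkholder-Davis-Gundy and Gronwall inequalities, the variable
\begin{align}\label{S}
S_t=1+\sup_{u\le t}\left(\|M_u\|+\|M_u^{-1}\|+\|A_u\|\right)
\end{align}
therefore has finite moments of all orders, for every $t<\infty$.

On $\Herm$ we write $\partial_{jk}=\partial/\partial x_{jk}$, understood as a Wirtinger derivative when $j\ne k$. These operators have constant coefficients, $\partial_{jk}x_{lm}=\delta_{jl}\delta_{km}$, and the derivative of a smooth function $h$ in the direction $y\in\Herm$ is $h'(x)[y]=\sum_{j,k}y_{jk}\partial_{jk}h(x)$. Define
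\begin{align*}
L=\sum_{j,k,l}q_{jk}(x)\,\partial_{jl}\partial_{lk}+\sum_{k,l}b_{lk}(x)\,\partial_{lk}.
\end{align*}
Suppose that $\Gamma$ is an $N\times n$ complex Brownian matrix, that $\sigma$ is an $n\times N$ matrix, and that
\begin{align}\label{Y}
dY=d\Gamma\,\sigma+\sigma^\dagger d\Gamma^\dagger+b(x)\,dt,\qquad 2\sigma^\dagger\sigma=q(x).
\end{align}
Then $dY_{jl}\,dY_{mk}=\big(q_{jk}(x)\delta_{lm}+\delta_{jk}q_{ml}(x)\big)dt$. The two terms contribute equally when summed against $\partial_{jl}\partial_{mk}h$, so
\begin{align}\label{Ito}
h'(x)[dY]+\tfrac12h''(x)[dY,dY]=h'(x)\big[d\Gamma\,\sigma+\sigma^\dagger d\Gamma^\dagger\big]+Lh(x)\,dt .
\end{align}
This is pointwise algebra, so $x$, $\sigma$ and $h$ may be adapted and time dependent. The choice $x=X_t$, $\sigma=\sqrt{q(X_t)/2}$ shows that $L$ is the generator of (\ref{X}). Thus the laws $m_t$ of $X_t$ solve the \textit{forward equation}
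\begin{align}\label{forward}
m_t(h)=m_0(h)+\int_0^t m_v(Lh)\,dv\qquad\text{for all } t\ge0,\ h\in C_c^\infty(\Herm),
\end{align}
where $m(h)=\int h\,dm$.

We need three auxiliary results, all proved in Section \ref{proofs}. The first gives the size of $M$ exactly.

\begin{lem}\label{rows}
Let $r_t$ be a fixed row of $M_t$. There is a standard real Brownian motion $\beta$ such that
\begin{align*}
\|r_t\|^2=\exp\left(\sqrt2\,\beta_t-\big(2\Re(s)+1\big)t\right),\qquad t\ge0.
\end{align*}
\end{lem}

The second solves the forward equation. It assumes no moments, which matters because $\HP$ is heavy tailed.

\begin{prop}\label{transport}
Let $s\in\mathbb{C}$, and let $(m_t;t\ge0)$ be a weakly continuous family of probability measures on $\Herm$ solving (\ref{forward}). If $\xi$ has law $m_0$ and is independent of $(W,B)$, then $\Phi_t(\xi)$ has law $m_t$ for every $t\ge0$.
\end{prop}

The third says that $L$ is in divergence form with respect to $\rho$. For $N=1$ it amounts to Pearson's equation $(q\rho)'=b\rho$.

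\begin{prop}\label{Pearson}
For every smooth function $h$ on $\Herm$,
\begin{align*}
\rho\,Lh=\sum_{j,k,l}\partial_{jl}\big(\rho\,q_{jk}\,\partial_{lk}h\big).
\end{align*}
In particular, $\int Lh(x)\rho(x)dx=0$ whenever $h$ has compact support.
\end{prop}

The theorems follow at once.

\begin{proof}[Proof of Theorem \ref{MatrixBougerol}]
Apply Proposition \ref{transport} to the laws of $X_t$. Here $\xi=0$, and $\Phi_t(0)=A_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HuaPickrell}]
Since $2\Re(s)+1>0$, Lemma \ref{rows} shows that almost surely $\|M_t\|\to0$ exponentially fast. In each entry of $A$, the martingale part has total quadratic variation at most $C\int_0^\infty\|M_u\|^4du$, and the drift has total variation at most $C\int_0^\infty\|M_u\|^2du$. Both are finite, so $A_t$ converges almost surely.

By Proposition \ref{Pearson}, the constant family $m_t=\HP$ solves (\ref{forward}). Take $\xi$ with this law, independent of $(W,B)$. By Proposition \ref{transport}, the matrix $A_t+M_t\xi M_t^\dagger$ has law $\HP$ for every $t$. It converges almost surely to $A_\infty$, which therefore has the same law.
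\end{proof}

\begin{rmk}
For $\Re(s)>-\frac12$, the same argument shows that $\HP$ is invariant for (\ref{X}), and that $X_t$ converges in law to $\HP$ from every initial distribution. So the identification of the unique invariant measure, an input in \cite{Assiotis}, is a by-product here.
\end{rmk}

\section{Proofs of the auxiliary results}\label{proofs}

\begin{proof}[Proof of Proposition \ref{transport}]
Fix $t>0$ and $f\in C_c^\infty(\Herm)$, and consider the random test functions $f_u=f\circ\Phi_u$ for $0\le u\le t$. Since $\Phi_u^{-1}(y)=M_u^{-1}(y-A_u)(M_u^{-1})^\dagger$, they are all supported in $\{\|x\|\le CS_t^3\}$. Here $S_t$ is defined in (\ref{S}), and $C$ denotes constants depending only on $f,N,s$. Their first and second derivatives are bounded by $CS_t^4$, and the coefficients of $L$ grow at most quadratically. Hence
\begin{align}\label{bound}
\sup_{u\le t}\ \sup_{x\in\Herm}|Lf_u(x)|\le CS_t^{10},
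\end{align}
and the right side is integrable.

Now fix $x\in\Herm$. By (\ref{M}), (\ref{A}), (\ref{rules}) and the product rule, $d\Phi_u(x)=M_u\,dY_u\,M_u^\dagger$, where
\begin{align*}
dY_u=\frac{dB_u+dW_u\,x}{\sqrt2}+\frac{(dB_u+dW_u\,x)^\dagger}{\sqrt2}+\left(\sqrt2\,\mu I-2\nu x+\Tr(x)I\right)du .
\end{align*}
The drift is $b(x)$. So $dY$ has the form (\ref{Y}), with the block matrices
\begin{align*}
\Gamma=\begin{pmatrix}B&W\end{pmatrix},\qquad \sigma=\frac1{\sqrt2}\begin{pmatrix}I\\ x\end{pmatrix},\qquad 2\sigma^\dagger\sigma=I+x^2 .
\end{align*}
The map $\Phi_u$ is affine with linear part $y\mapsto M_uyM_u^\dagger$. Thus $f'(\Phi_u(x))[M_uyM_u^\dagger]=f_u'(x)[y]$, and likewise for second derivatives. It\^o's formula for $f(\Phi_u(x))$ therefore reads
\begin{align*}
d\big(f_u(x)\big)=f_u'(x)[dY_u]+\tfrac12f_u''(x)[dY_u,dY_u].
\end{align*}
By (\ref{Ito}), the process $f_u(x)-\int_0^uLf_w(x)\,dw$ is a local martingale, and by (\ref{bound}) it is a martingale. Consequently
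\begin{align}\label{key}
\E\big[f_u(x)\big]=f(x)+\int_0^u\E\big[Lf_w(x)\big]dw .
\end{align}

For $(u,v)\in[0,t]^2$ put
\begin{align*}
F(u,v)=\E\big[m_v(f_u)\big],\qquad G(u,v)=\E\big[m_v(Lf_u)\big].
\end{align*}
Integrating (\ref{key}) against $m_v(dx)$ gives the first identity below. Applying (\ref{forward}) pathwise to $h=f_u$ and taking expectations gives the second. In both cases (\ref{bound}) justifies Fubini's theorem:
\begin{align*}
F(u,v)=F(0,v)+\int_0^uG(w,v)\,dw,\qquad F(u,v)=F(u,0)+\int_0^vG(u,w)\,dw .
\end{align*}
Almost surely $Lf_u(x)$ is continuous with compact support in $[0,t]\times\Herm$, so $m_v(Lf_u)$ is continuous in $(u,v)$. By (\ref{bound}) and dominated convergence, so is $G$. It follows that $F$ is continuously differentiable with $\partial_uF=\partial_vF$, and hence constant on the segment $u+v=t$. Comparing the two endpoints,
\begin{align*}
\E\big[f(\Phi_t(\xi))\big]=F(t,0)=F(0,t)=m_t(f).
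\end{align*}
As $f\in C_c^\infty(\Herm)$ was arbitrary, $\Phi_t(\xi)$ has law $m_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pearson}]
By the product rule, it is enough to show that
\begin{align}\label{matrixPearson}
\sum_j\partial_{jl}(\rho\,q_{jk})=\rho\,b_{lk}\qquad\text{for all }k,l.
\end{align}
First,
\begin{align*}
\sum_j\partial_{jl}q_{jk}=\sum_{j,m}\partial_{jl}(x_{jm}x_{mk})=\big(Nx+\Tr(x)I\big)_{lk}.
\end{align*}
Next, $\log\rho=-(s+N)\Tr\log(I+ix)-(\bar s+N)\Tr\log(I-ix)$ by (\ref{density}), and Jacobi's formula gives $\partial_{jl}\Tr\log(I\pm ix)=\pm i\big((I\pm ix)^{-1}\big)_{lj}$. Since $q(x)$ is the product of the commuting matrices $I+ix$ and $I-ix$,
\begin{align*}
\sum_j(\partial_{jl}\log\rho)\,q_{jk}&=\big(-i(s+N)(I-ix)+i(\bar s+N)(I+ix)\big)_{lk}\\
&=\big(2\Im(s)I-2(\Re(s)+N)x\big)_{lk}.
\end{align*}
The two sums add up to $b_{lk}(x)$, which is (\ref{matrixPearson}).
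\end{proof}

\begin{proof}[Proof of Lemma \ref{rows}]
The row solves $dr_t=\frac1{\sqrt2}r_t\,dW_t-\nu r_t\,dt$, and it never vanishes because $M_t$ is invertible. Put $\theta_t=r_t/\|r_t\|$ and $\beta_t=\Re\int_0^t\theta_u\,dW_u\,\theta_u^\dagger$. Since $\sum_{j,k}|\theta_j\bar\theta_k|^2=1$, the continuous martingale $\beta$ has quadratic variation $t$, so it is a standard Brownian motion. By (\ref{rules}),
\begin{align*}
d\|r_t\|^2=\|r_t\|^2\left(\sqrt2\,d\beta_t+(N-2\nu)\,dt\right),\qquad\|r_0\|^2=1 .
\end{align*}
The solution is $\exp\big(\sqrt2\beta_t+(N-2\nu-1)t\big)$, and $N-2\nu-1=-(2\Re(s)+1)$.
\end{proof}

\end{document}
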